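\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Linking form and collapsing of connected sums]
{Linking form and collapsing of connected sums\\ \vspace{0.3cm}
{\small (Forme d'enlacement et effondrement de sommes connexes)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
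\subjclass[2020]{Primary 58J50; Secondary 35P15, 58A14}

\begin{abstract}
Ann\'e and Takahashi proved that, when one summand of a connected sum shrinks
to a point, the positive spectrum of the Hodge-de Rham operator converges to
that of the other summand. We give a short proof, based on the fact that the
linking form of two exact forms does not involve the metric. It also yields
an error bound which is uniform in the index of the eigenvalue.

\smallskip
Nous donnons une preuve courte du th\'eor\`eme d'Ann\'e et Takahashi sur le
$p$-spectre d'une somme connexe dont un terme s'effondre. Elle repose sur la
forme d'enlacement et fournit une majoration de l'erreur, uniforme en
l'indice de la valeur propre.
\end{abstract}

\maketitle

\section{Introduction}

How does the spectrum of a manifold react to a surgery performed at a very
small scale? For differential forms the question is delicate. The surgery may
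create harmonic forms which concentrate where the curvature blows up, and one
has to decide whether other eigenforms concentrate with them. This has been
studied for the removal of small balls \cite{AC}, for thin handles \cite{AC2}
and for the resolution of conical singularities \cite{Maz,Row}.

We consider here the connected sum
$$M_\eps=\big(M_1-B(p_0,\eps)\big)\cup\eps.\big(M_2-B(p_0,1)\big),$$
where $\eps.N$ stands for the manifold $N$ with its metric multiplied by
$\eps^2$. Takahashi found the limit of its spectrum on functions \cite{T}
(see also the recent work \cite{BORS}), and an upper bound on forms
\cite{T2}. Convergence in all degrees is due to Ann\'e and Takahashi
\cite{AT}. They first exclude small eigenvalues by McGowan's lemma
\cite{McG} and the results of \cite{AC}. They then separate variables on the
neck, control the eigenforms on the small part by an elliptic boundary
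problem of Atiyah-Patodi-Singer type, and conclude by compactness and the
upper bound of \cite{T2}. Their sequel \cite{AT2} extends this analysis to
gluing along a general hypersurface.

The proof below needs none of these steps. The positive spectrum is
determined by two bilinear forms on the space of exact forms: the $L^2$
product and the \emph{linking form}
$$(da,db)\longmapsto\int a\wedge db .$$
The linking form takes the same value on $M_1$ and on $M_\eps$ when $a$ and
$b$ are supported in their common part, and one cut-off reduces the general
case to this one, up to an error $O(\eps)$. The upper bound, the lower bound
and the absence of small eigenvalues are thus obtained together. The only
analytic inputs are the Hodge theory and the Sobolev inequality of
\emph{fixed} compact manifolds.

The ingredients have precedents. That the positive spectrum depends only on
$d$ and on $L^2$ norms is the principle of Dodziuk's paper \cite{D}; see
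\cite{L,GT} for its use on singular spaces and their smooth approximations.
Patching local primitives is the mechanism of McGowan's lemma. The linking
form and the operator representing it are the helicity and the Biot-Savart
operator of hydrodynamics \cite[Ch.~III]{AK}, \cite{CP}. Comparison in
operator norm is used in \cite{AP} for functions on perturbed manifolds.
To our knowledge, what is new is their combination in Proposition~\ref{B},
and the resulting estimate \eqref{main}.

\subsection{The results}
We keep the setting of \cite{AT}. The manifolds $(M_1,g_1)$ and $(M_2,g_2)$
are closed, connected and oriented, of dimension $m=n+1\geq3$. The metric
$g_1$ is flat near $p_0$, and $B(p_0,1)\subset M_2$ is an embedded ball whose
boundary is isometric to the unit sphere $\Sn$. We write
$$M_1(\eps)=M_1-B(p_0,\eps),\qquad M_2(1)=M_2-B(p_0,1),$$
and take $\eps$ so small that $B(p_0,3\eps)\subset M_1$ is Euclidean.
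Let $\lambda^p_1(X)\leq\lambda^p_2(X)\leq\cdots$ be the \emph{positive}
eigenvalues, with multiplicity, of the Hodge-de Rham operator on the
$p$-forms of $X$. The letter $C$ denotes constants which depend only on the
two pointed Riemannian manifolds $M_1$ and $M_2$. The result to be reproved
is the following.

\begin{theo}[Ann\'e-Takahashi]\label{A}
For $1\leq p\leq n$ and $k\geq1$, the eigenvalue $\lambda^p_k(M_\eps)$ tends
to $\lambda^p_k(M_1)$ as $\eps\to0$. The space of harmonic $p$-forms of
$M_\eps$ is isomorphic to
$H^p(M_\eps;\R)\cong H^p(M_1;\R)\oplus H^p(M_2;\R)$.
\end{theo}

Let $L^2(X)$ be the space of real square integrable forms of all degrees on
$X$. Through extension by zero, $L^2(M_1)$ and $L^2(M_\eps)$ are both
subspaces of
$$\mcH_\eps=L^2\big(B(p_0,\eps)\big)\oplus L^2\big(M_1(\eps)\big)\oplus
L^2\big(\eps.M_2(1)\big).$$
On $M_1$ and on $M_\eps$, consider the operator which sends an exact form to
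the Hodge star of its coexact primitive. Extend it by $0$ on the orthogonal
complement in $\mcH_\eps$ of the exact forms of that manifold. We obtain two
operators $T_1$ and $T_\eps$ on $\mcH_\eps$.

\begin{prop}\label{B}
In operator norm, $\|T_\eps-T_1\|\leq C\eps$.
\end{prop}

The singular values of these operators are the inverse square roots of the
positive eigenvalues. This leads to our main statement.

\begin{theo}\label{C}
Theorem~\ref{A} holds. Moreover, for all $0\leq p\leq m$ and all $k\geq1$,
\begin{equation}\label{main}
\Big|\lambda^p_k(M_\eps)^{-1/2}-\lambda^p_k(M_1)^{-1/2}\Big|\leq C\eps,
\end{equation}
with $C$ independent of $k$ and $\eps$.
\end{theo}

\begin{rem}
Orientability is used in \cite{AT} through the Hodge duality, and
Theorem~\ref{A} is false without it. Suppose that $M_1$ is orientable and
$M_2$ is not. Then $M_\eps$ has no harmonic $m$-form, while the volume form
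of $M_1$, cut off between the radii $\eps$ and $2\eps$, has Rayleigh quotient
$O(\eps^{m-2})$. Hence $\lambda^n_1(M_\eps)\leq\lambda^m_1(M_\eps)\to0$.
\end{rem}

\subsection{Application}
Since \eqref{main} is uniform in $k$, the index may grow as $\eps$ decreases.

\begin{coro}
If $k=k(\eps)=o(\eps^{-m})$, then
$\lambda^p_k(M_\eps)/\lambda^p_k(M_1)\to1$ as $\eps\to0$.
\end{coro}

To see this, multiply \eqref{main} by $\lambda^p_k(M_1)^{1/2}$, which is
$O(k^{1/m})$ by Weyl's law.

\medskip
Section~\ref{metric} recalls the standard facts that we use. The argument
itself occupies Sections~\ref{tools} to~\ref{proofC}.

\section{Choice of the metric}\label{metric}

We treat $M_1$ and $M_\eps$ in the same way. Each of them has the form
$$X=M_1(\eps)\cup\eps.N,$$
where $N$ is the closed unit ball of $\R^m$ in the first case and $M_2(1)$ in
the second. We orient $X$ so as to agree with $M_1$ on $M_1(\eps)$. Let
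$\mcC_{a,b}=[a,b]\times\Sn$ be the Euclidean annulus, with radial coordinate
$r$, and put
$$K=N\cup\mcC_{1,2},\qquad U=\eps.K=\eps.N\cup\mcC_{\eps,2\eps}\subset X .$$
The manifold $K$ is compact, connected and independent of $\eps$.

Gluing along geodesic normal collars makes $X$ and $K$ smooth manifolds with
continuous metrics. We shall not smooth these metrics. Indeed, the three
facts below, which are classical for a smooth metric, are unaffected when the
$L^2$ norm is replaced by an equivalent one.

Let $d$ be the closure in $L^2(X)$ of the exterior derivative, and let
$Z=\Ker d$ and $E=\Im d$. The differentials of smooth forms are dense in $E$.
The integral of a form means that of its component of degree $m$.
\begin{itemize}
\item[(H1)] $E$ is closed, $Z/E\cong H^*(X;\R)$, and
$d^{-1}:E\to L^2(X)/Z$ is compact.
\item[(H2)] A form $\beta\in L^2(X)$ belongs to $E$ if and only if
$\int_X z\wedge\beta=0$ for all $z\in Z$.
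\item[(H3)] There is a constant $C_K$ such that, for every smooth $q$-form
$a$ on $K$, some smooth $q$-form $b$ on $K$ satisfies $db=da$ and
$\|b\|\leq C_K\|da\|$.
\end{itemize}
The first two express the Hodge decomposition and Rellich's theorem on $X$;
no uniformity in $\eps$ is claimed in them. The third is the Poincar\'e
inequality on $K$. For a smooth metric, $b$ is the coexact component of $a$
for the absolute boundary condition, and $C_K^{-2}$ is the smallest positive
eigenvalue for this condition. See \cite[Ch.~2 and 3]{S}.

The Hodge-de Rham operator of $X$ is $\Delta=(d+d^*)^2$, where $d^*$ is the
Hilbert adjoint of $d$. It equals $dd^*$ on $E$ and $d^*d$ on $Z^\perp$, and
its kernel is $Z\cap E^\perp\cong H^*(X;\R)$. This is the operator of
\cite{AT}. Indeed, the Gau\ss-Bonnet operator defined there by transmission
conditions is self-adjoint \cite{AC2}, and by Green's formula it is a
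restriction of the symmetric operator $d+d^*$, so the two coincide.

\section{Estimates and tools}\label{tools}

\subsection{The linking form}
For $\alpha\in E$, let $G\alpha$ be the unique primitive of $\alpha$ in
$Z^\perp$. Put $G=0$ on $E^\perp$, and
$$T=*\,G .$$
This operator is compact by (H1). Let $J$ be the isometry which multiplies
$p$-forms by $(-1)^{mp}$.

\begin{lem}\label{link}
The operator $T$ takes its values in $E$ and has the following properties.
\begin{enumerate}
\item[(i)] For smooth forms $a$ and $b$,
$$\|T\,da\|\leq\|a\|\qquad\text{and}\qquad
\la T\,da,db\ra=\int_Xa\wedge db .$$
\item[(ii)] $T^*=TJ$.
\item[(iii)] The restriction of $T$ to the sum of the spaces of $p$-forms and
of $(p+1)$-forms has $k$-th singular value $\lambda^p_k(X)^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in Z$ we have $\int z\wedge T\alpha=\la z,G\alpha\ra=0$, so
$T\alpha\in E$ by (H2).

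(i) We have $G\,da=a-z$, where $z$ is the orthogonal projection of $a$ on
$Z$. This gives the inequality and, by (H2),
$\la T\,da,db\ra=\int(a-z)\wedge db=\int a\wedge db$.

(ii) If $db$ has degree $p$, Stokes' formula gives
$\int a\wedge db=(-1)^{mp}\int b\wedge da$. By (i) and density,
$\la T\alpha,\beta\ra=\la\alpha,TJ\beta\ra$ for $\alpha,\beta\in E$. Both
sides vanish if $\alpha$ or $\beta$ lies in $E^\perp$.

(iii) The operator $T^*T=G^*G$ preserves the degree, and on $E$ it is the
inverse of $dd^*$. The positive $p$-spectrum is the union of the spectrum of
$dd^*$ on exact $p$-forms and that of $d^*d$ on coexact $p$-forms. The latter
is the spectrum of $dd^*$ on exact $(p+1)$-forms.
\end{proof}

\subsection{Control on a small ball of $M_1$}
We write $\|\cdot\|_V$ for the $L^2$ norm on a subset $V$.

\begin{lem}\label{ball}
For $f\in\mcH_\eps$ we have $\|T_1f\|_{B(p_0,2\eps)}\leq C\eps\|f\|$.
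If $f$ vanishes on $M_1(2\eps)$, then $\|T_1f\|\leq C\eps\|f\|$.
\end{lem}

\begin{proof}
As $T_1$ vanishes on $L^2(\eps.M_2(1))$, we may suppose $f\in L^2(M_1)$.
On the fixed smooth manifold $M_1$ we have $T_1=*\,d^*\Delta^{-1}$, where
$\Delta^{-1}$ is the Green operator. So $T_1$ is bounded from $L^2$ to the
Sobolev space $H^1$, which embeds in $L^{2m/(m-2)}$. By H\"older's
inequality,
$$\|T_1f\|_{B(p_0,2\eps)}\leq
\vol\big(B(p_0,2\eps)\big)^{1/m}\,\|T_1f\|_{L^{2m/(m-2)}}\leq C\eps\|f\| .$$
The same bound holds for $T_1^*=T_1J$, and taking its adjoint gives the
second assertion.
\end{proof}

\subsection{Cutting an exact form}
The next lemma is the only point in the proof of \eqref{main} where the
topology of the connected sum is used.

\begin{lem}\label{cut}
Let $X$ be $M_1$ or $M_\eps$, and let $\alpha=da$, where $a$ is a smooth
$q$-form on $X$ and $0\leq q\leq n$. Then
$$\alpha=du+dv,$$
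where $u$ and $v$ are smooth $q$-forms, $u$ is supported in the interior of
$M_1(\eps)$, $v$ is supported in $U$, and
$$\|v\|\leq C\eps\|\alpha\|_U,\qquad\|dv\|\leq C\|\alpha\|_U .$$
\end{lem}

\begin{proof}
Passing from $K$ to $U=\eps.K$ multiplies the norm of a $j$-form by
$\eps^{m/2-j}$. So (H3) provides a smooth form $b$ on $U$ with $db=\alpha$
and $\|b\|_U\leq C\eps\|\alpha\|_U$. Take a smooth function $\chi:X\to[0,1]$,
equal to $1$ near $\eps.N$ and supported in the interior of $U$, with
$|d\chi|\leq2/\eps$. Then $v=\chi b$ satisfies both estimates.

It remains to find $u$, for which no estimate is required. The form $a-b$ is
closed on $U$. If $q=0$, it is a constant. We subtract this constant from $a$
and take $u=a-v$.

If $q\geq1$, then $a-b=dc$ on $\mcC_{\eps,2\eps}$ for some smooth form $c$.
For $q<n$ this holds because $H^q(\Sn;\R)=0$, and for $q=n$ because
$$\int_{\{r=\eps\}}(a-b)=\int_{\eps.N}d(a-b)=0 .$$
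We set
$$u=\begin{cases}
0&\text{on }\eps.N,\\
(1-\chi)b+d\big((1-\chi)c\big)&\text{on }\mcC_{\eps,2\eps},\\
a&\text{on }M_1(2\eps).
\end{cases}$$
The middle expression vanishes near $r=\eps$ and equals $b+dc=a$ near
$r=2\eps$, so $u$ is smooth and has the required support. On each of the
three pieces, $du=\alpha-dv$.
\end{proof}

Because of its support, $u$ is a smooth form on \emph{both} $M_1$ and
$M_\eps$, whichever of the two we started from. In particular $du$ is exact
on both.

\section{Proof of Proposition \ref{B}}

Let $S=T_\eps-T_1$, so that $S^*=SJ$, and let $Q$ be the orthogonal
projection of $\mcH_\eps$ on the exact forms of $M_\eps$. We bound the three
terms of
$$S=(1-Q)S+QS(1-Q)+QSQ .$$
It suffices to test each of them on a dense set of forms of each degree.

\subsection{The first two terms}
We have $(1-Q)T_\eps=0$ by Lemma~\ref{link}, and $T_1$ vanishes on
$L^2(\eps.M_2(1))$. Let $f$ be a smooth form of pure degree on $M_1$. Then
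$T_1f=\pm\,d(*\Delta^{-1}f)$, and Lemma~\ref{cut}, applied on $M_1$, gives
$T_1f=du+dv$. Since $du$ is exact on $M_\eps$, Lemma~\ref{ball} yields
$$\|(1-Q)T_1f\|\leq\|dv\|\leq C\|T_1f\|_{B(p_0,2\eps)}\leq C\eps\|f\| .$$
Hence $\|(1-Q)S\|\leq C\eps$. Taking the adjoint,
$\|S(1-Q)\|=\|(1-Q)SJ\|\leq C\eps$.

\subsection{The third term}
Let $\alpha$ and $\alpha'$ be differentials of smooth forms of pure degrees
on $M_\eps$. Lemma~\ref{cut}, applied on $M_\eps$, gives $\alpha=du+dv$ and
$\alpha'=du'+dv'$. By Lemma~\ref{link}\,(i), used on both manifolds,
$$\la S\,du,du'\ra=\int_{M_\eps}u\wedge du'-\int_{M_1}u\wedge du'=0 .$$
Therefore
\begin{equation}\label{rest}
\la S\alpha,\alpha'\ra=\la S\,dv,\alpha'\ra+\la S\,du,dv'\ra
=\la S\,dv,\alpha'\ra\pm\la du,S\,dv'\ra .
\end{equation}
Now $T_\eps\,dv$ is small because $v$ is small (Lemma~\ref{link}\,(i)), and
$T_1\,dv$ is small because $dv$ vanishes on $M_1(2\eps)$ (Lemma~\ref{ball}):
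$$\|S\,dv\|\leq\|v\|+C\eps\|dv\|\leq C\eps\|\alpha\| .$$
Likewise $\|S\,dv'\|\leq C\eps\|\alpha'\|$. Finally
$\|du\|\leq\|\alpha\|+\|dv\|\leq C\|\alpha\|$. So \eqref{rest} gives
$|\la S\alpha,\alpha'\ra|\leq C\eps\|\alpha\|\,\|\alpha'\|$, and
$\|QSQ\|\leq C\eps$. \qed

\section{Proof of Theorem \ref{C}}\label{proofC}

\subsection{Multiplicity of $0$}
By Section~\ref{metric}, the space of harmonic $p$-forms of $M_\eps$ is
isomorphic to $H^p(M_\eps;\R)$. We recall the classical computation of this
space for $1\leq p\leq n$. Let $\Sigma\cong\Sn$ be the gluing sphere, and
consider the exact sequence, with real coefficients,
$$H^{p-1}(M_\eps)\to H^{p-1}(\Sigma)\to H^p(M_\eps,\Sigma)\to
H^p(M_\eps)\to H^p(\Sigma).$$
The first arrow is onto, since its target is $0$ or consists of the
constants. The last arrow is zero: its target is $0$ for $p<n$, and for $p=n$
we apply Stokes' formula on $M_1(\eps)$. Hence
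$H^p(M_\eps)\cong H^p(M_\eps,\Sigma)$. By excision this is
$H^p(M_1,B_1)\oplus H^p(M_2,B_2)$, where $B_i$ is the closure of the ball
removed from $M_i$. As $B_i$ is contractible and $p\geq1$, we have
$H^p(M_i,B_i)\cong H^p(M_i)$.

\subsection{Convergence of the positive spectrum}
The $k$-th singular value $s_k(A)$ of a compact operator $A$ is its distance,
in operator norm, to the operators of rank less than $k$
\cite[Ch.~II, \S2]{GK}. Thus
$$|s_k(A)-s_k(B)|\leq\|A-B\| .$$
Take for $A$ and $B$ the restrictions of $T_\eps$ and $T_1$ to the forms of
degrees $p$ and $p+1$ in $\mcH_\eps$. Extension by zero does not change
$s_k$, so Lemma~\ref{link}\,(iii) and Proposition~\ref{B} give \eqref{main}.
Since $\lambda^p_k(M_1)^{-1/2}>0$, it follows that
$\lambda^p_k(M_\eps)\to\lambda^p_k(M_1)$. \qed

\begin{rem}
The flatness of $g_1$ near $p_0$ serves only to define the gluing. Let $g_1$
be any smooth metric. Give $M_\eps$ any continuous metric which equals $g_1$
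on $M_1(\eps)$ and lies between two fixed positive multiples of $\eps^2g_2$
on $M_2(1)$. Then $U$ is uniformly quasi-isometric to $\eps.K$. Only the
constants change in the proof, and \eqref{main} still holds.
\end{rem}

\begin{thebibliography}{BORS}

\bibitem[AC1]{AC} C.~Ann\'e and B.~Colbois, \emph{Op\'erateur de
Hodge-Laplace sur des vari\'et\'es compactes priv\'ees d'un nombre fini de
boules}, J. Funct. Anal. \textbf{115} (1993), 190--211.

\bibitem[AC2]{AC2} C.~Ann\'e and B.~Colbois, \emph{Spectre du Laplacien
agissant sur les $p$-formes diff\'erentielles et \'ecrasement d'anses},
Math. Ann. \textbf{303} (1995), 545--573.

\bibitem[AP]{AP} C.~Ann\'e and O.~Post, \emph{Wildly perturbed manifolds:
norm resolvent and spectral convergence}, J. Spectr. Theory \textbf{11}
(2021), 229--279.

\bibitem[AT1]{AT} C.~Ann\'e and J.~Takahashi, \emph{$p$-spectrum and
collapsing of connected sums}, Trans. Amer. Math. Soc. \textbf{364} (2012),
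1711--1735; arXiv:0807.0760.

\bibitem[AT2]{AT2} C.~Ann\'e and J.~Takahashi, \emph{Partial collapsing and
the spectrum of the Hodge-de Rham operator}, Anal. PDE \textbf{8} (2015),
1025--1050.

\bibitem[AK]{AK} V.~I.~Arnold and B.~A.~Khesin, \emph{Topological Methods in
Hydrodynamics}, Appl. Math. Sci. 125, Springer, 1998.

\bibitem[BORS]{BORS} A.~Bisterzo, R.~Ognibene, P.~Roychowdhury and
G.~Siclari, \emph{On the stability of eigenvalues of varying bilinear forms
in abstract Hilbertian settings and applications}, arXiv:2608.16788.

\bibitem[CP]{CP} J.~Cantarella and J.~Parsley, \emph{A new cohomological
formula for helicity in $\R^{2k+1}$ reveals the effect of a diffeomorphism on
helicity}, J. Geom. Phys. \textbf{60} (2010), 1127--1155.

\bibitem[D]{D} J.~Dodziuk, \emph{Eigenvalues of the Laplacian on forms},
Proc. Amer. Math. Soc. \textbf{85} (1982), 437--443.

\bibitem[GT]{GT} F.~Galaz-Garc\'ia and L.~Tadman, \emph{Spectral convergence
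under a uniform lower sectional curvature bound}, arXiv:2612.31032.

\bibitem[GK]{GK} I.~C.~Gohberg and M.~G.~Krein, \emph{Introduction to the
Theory of Linear Nonselfadjoint Operators}, Transl. Math. Monogr. 18,
Amer. Math. Soc., 1969.

\bibitem[L]{L} J.~Lott, \emph{Eigenvalue estimates and differential form
Laplacians on Alexandrov spaces}, Math. Ann. \textbf{371} (2018), 1737--1767.

\bibitem[Ma]{Maz} R.~Mazzeo, \emph{Resolution blowups, spectral convergence
and quasi-asymptotically conical spaces}, Journ\'ees \'Equations aux
d\'eriv\'ees partielles, 2006.

\bibitem[Mc]{McG} J.~McGowan, \emph{The $p$-spectrum of the Laplacian on
compact hyperbolic three manifolds}, Math. Ann. \textbf{297} (1993),
725--745.

\bibitem[R]{Row} J.~Rowlett, \emph{Spectral geometry and asymptotically conic
convergence}, Comm. Anal. Geom. \textbf{16} (2008), 735--798.

\bibitem[S]{S} G.~Schwarz, \emph{Hodge Decomposition: A Method for Solving
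Boundary Value Problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem[T1]{T} J.~Takahashi, \emph{Collapsing of connected sums and the
eigenvalues of the Laplacian}, J. Geom. Phys. \textbf{40} (2002), 201--208.

\bibitem[T2]{T2} J.~Takahashi, \emph{On the gap between the first eigenvalues
of the Laplacian on functions and $p$-forms}, Ann. Global Anal. Geom.
\textbf{23} (2003), 13--27.

\end{thebibliography}

\end{document}
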